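\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dg}{dg}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\LARGE The vertex-Ramsey density is not computable
\vspace{8mm}

\small
\begin{minipage}{0.85\linewidth}
\textsc{Abstract.}
The \emph{vertex-Ramsey density} $m^o(F,r)$ of Kurek and Ruci\'nski measures how sparse a graph can be if every $r$-coloring of its vertices contains a monochromatic copy of $F$. M\"utze, Rast and Sp\"ohel proved that the online version of this parameter is always a computable rational number. The corresponding question for $m^o(F,r)$ itself has remained open.

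We show that $m^o(F,2)$ is not computable, and that it cannot even be approximated to within a certain absolute constant. More precisely, there are an integer $d$ and a constant $\eps>0$ such that no algorithm distinguishes the graphs $F$ with $m^o(F,2)=d$ from those with $m^o(F,2)\le d-\eps$. The proof is an elementary reduction from Post's correspondence problem.
\end{minipage}
\end{center}
\vspace{5mm}

\section{Introduction}

\subsection{The vertex-Ramsey density}

A graph $G$ is \emph{$(F,r)$-vertex-Ramsey} if every coloring of its vertices with $r$ colors contains a monochromatic, not necessarily induced, copy of $F$. Write
\[
 m(G):=\max_{H\subseteq G}\frac{e(H)}{v(H)} \enspace,
\]
so that $2m(G)$ is the maximum average degree of $G$. Kurek and Ruci\'nski~\cite{KR94} asked how sparse a vertex-Ramsey graph can be, and introduced (up to a factor of $2$) the \emph{vertex-Ramsey density}
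\begin{equation}\label{eq:mo}
 m^o(F,r):=\inf\{m(G)\mid G\text{ is a finite $(F,r)$-vertex-Ramsey graph}\}\enspace.
\end{equation}
The problem of determining or estimating this parameter for all $F$ and $r$ was posed again by Ruci\'nski in~\cite[Problem~5.7]{IML}.

The parameter has an online counterpart. A player called Builder reveals a graph vertex by vertex, and his opponent Painter must color each vertex when it appears. The \emph{online vertex-Ramsey density} $m^*(F,r)$ is the infimum of all $D$ for which Builder can force a monochromatic $F$ on a board $G$ with $m(G)\le D$. It determines the threshold for coloring a random graph online, and it can be found by a finite calculation.

\begin{theorem}[\cite{MRS}]\label{thm:online}
Let $F$ have at least one edge and let $r\ge2$. Then $m^*(F,r)$ is rational, it can be computed from $F$ and $r$, and the infimum defining it is attained.
\end{theorem}

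M\"utze and Sp\"ohel~\cite{MS} showed that the values produced by this calculation are irregular even when $F$ is a path. Both \cite{MRS} and \cite{MS} point out that the conclusions of Theorem~\ref{thm:online} were not known for the offline parameter $m^o(F,r)$. The present paper settles the question of computability.

\subsection{Background: bounds and exact values}

Let $\dg(F)$ be the degeneracy of $F$. It was shown in~\cite{KR94} that
\begin{equation}\label{eq:KR}
 \tfrac r2\dg(F)\le m^o(F,r)\le r\dg(F)\enspace.
\end{equation}
The lower bound is tight for cliques, and the upper bound is asymptotically tight for large stars. Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP} recently proved that the maximum average degree is partitionable, extending work of Nadara and Smulewicz~\cite{NS}. Their theorem improves the lower bound to $m^o(F,r)\ge r\,m(F)$.

Exact values have been difficult to obtain. Borodin, Kostochka and Yancey~\cite{BKY} proved that $m^o(P_3,2)=7/5$ for the path on three vertices, and that the infimum is not attained in this case. For asymmetric problems about stars see~\cite{BK,KXZ}.

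By listing all finite graphs one obtains a computable sequence that decreases to $m^o(F,r)$. The question is therefore whether \emph{lower} bounds can always be certified, as they are by discharging and potential arguments in the papers just cited.

\subsection{Our results}

The answer is negative, already for two colors.

\begin{theorem}[Main result]\label{thm:main}
There are an integer $d$, a rational number $\eps>0$, and an algorithm that converts every Turing machine $M$ into a connected graph $F$ with the following properties.
\begin{enumerate}[(i)]
\item If $M$ halts on the empty input, then $m^o(F,2)\le d-\eps$.
\item Otherwise $m^o(F,2)=d$, and the infimum in \eqref{eq:mo} is not attained.
\end{enumerate}
\end{theorem}

The constants $d$ and $\eps$ do not depend on $M$. Thus, although \eqref{eq:KR} determines $m^o(F,2)$ up to a factor of $2$, there is a constant factor that no algorithm achieves.

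\begin{corollary}\label{cor:main}
Let $d$ and $\eps$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(a)]
\item No algorithm computes $m^o(F,2)$ from $F$ with additive error at most $\eps/3$.
\item No algorithm decides, given $F$, whether every graph $G$ with $m(G)\le d$ has a $2$-coloring without a monochromatic $F$.
\item No computable function of $v(F)$ bounds the order of the smallest $(F,2)$-vertex-Ramsey graph $G$ with $m(G)<m^o(F,2)+\eps$.
\item If ZFC is consistent, then there is a graph $F$ with $m^o(F,2)=d$ for which ZFC does not prove $m^o(F,2)>d-\eps$.
\end{enumerate}
\end{corollary}

A well-known undecidability result in extremal graph theory is the theorem of Hatami and Norine~\cite{HN} on inequalities between homomorphism densities. There the input is an arbitrary linear combination of graphs, and the difficulty lies in an exact comparison. Here the input is a single graph, and the difficulty persists in the presence of a gap.

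We do not decide whether $m^o(F,r)$ can be irrational. Our argument also does not cover any fixed $r\ge3$, or the edge-coloring parameter of~\cite{KR05}.

\subsection{About the proofs}

We keep the names Builder and Painter for the two sides of the offline problem, and work at density $d=2k+1$. Builder can prescribe the color of a vertex at the price of $k+1$ edges, which leaves $k$ edges per vertex for building $F$. A \emph{rung} is an edge whose ends are joined to two given $k$-sets. It exceeds the budget of its two ends by one edge, and the vertices to which it is attached have to pay the difference. However, given \emph{three} $k$-sets, a triangle forces a rung between some two of them at almost no cost, with Painter choosing the pair. In this sense variables are almost free, while constants are expensive.

Builder has to be able to force every subgraph of $F$, so Painter cannot be given an arbitrary list of forbidden configurations. We use a list of \emph{patterns}, each of which Builder can barely afford with constants. In $F$ they are tied together by some additional edges, which he can afford only if he obtains one of the patterns from variables.

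The patterns check a solution of Post's problem, one step at a time. The steps are linked by pointers. A density bound alone does not make pointers unique, as a vertex may have many neighbors. But $G$ has an orientation of bounded out-degree, and we repeat every part of a pattern many times. In most of the repetitions the pointers must then follow the orientation, and this makes them almost unique.

Finally, Builder could start a check in the middle by paying for a constant. We therefore run two checks side by side, one for each word of the solution. He can afford to fake either of them, but not both.

Some of the ingredients are standard. Prescribing colors by attaching vertices to a saturated set is the idea behind the upper bound in \eqref{eq:KR}. Our host graph is a free amalgamation construction of the kind introduced by Hrushovski~\cite{Hru}. The pigeonhole argument in Section~\ref{sec:upper} corresponds to the reduction to consistent Painter strategies in~\cite{MRS,MS}.

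\subsection{Organization of this paper}

Section~\ref{sec:basic} contains the general tools for the two players. The graph $F$ is defined in Section~\ref{sec:construction}. We bound $m^o(F,2)$ from above in Section~\ref{sec:upper} and from below in Section~\ref{sec:lower}, where we also derive Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Basic observations}\label{sec:basic}

Throughout, $k$ is a positive integer, $d:=2k+1$, and the two colors are red and blue. Let $S$ and $S'$ be $k$-sets of vertices, which may intersect or coincide. A \emph{rung} between $S$ and $S'$ is an edge $uv$ with $u,v\notin S\cup S'$ such that $u$ is adjacent to all of $S$ and $v$ is adjacent to all of $S'$. A rung is red or blue if both of its ends are. A \emph{bundle} of size $n$ between $S$ and $S'$ is a set of $n$ vertex-disjoint rungs between them.

\subsection{A strategy for Painter}\label{sec:painter}

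Let $G$ be a finite graph with $m(G)\le d$. By Hakimi's theorem~\cite{Hak}, $G$ has an orientation in which all out-degrees are at most $d$. Since $G$ is $2d$-degenerate, it also has a vertex ordering $\prec$ in which each vertex has at most $2d$ earlier neighbors. Fix both. We call $u$ a \em{back-neighbor} \em of $v$ if $u\prec v$ and there is an arc $v\to u$. Maxima of vertex sets are taken with respect to $\prec$.

A \emph{sign rule} assigns a value $\chi(S)\in\{0,1\}$ to every red $k$-set $S$. This value may depend on $G$, the orientation, the ordering and the colors of the vertices up to and including $\max S$, but not on the colors of later vertices.

\begin{lemma}[Painter's coloring]\label{lem:painter}
For every sign rule $\chi$ there is a coloring of $G$ with the following properties.
\begin{enumerate}[(a)]
\item Every red vertex has at most $k+1$ red out-neighbors.
\item Let $uv$ be a rung between $S$ and $S'$, where $\max S=\max S'$, all vertices of $S$ are back-neighbors of $u$, and all vertices of $S'$ are back-neighbors of $v$. If $S\cup S'\cup\{u,v\}$ is monochromatic, then it is red and $\chi(S)=\chi(S')$.
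\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_j$ consist of the first $j$ vertices. We color $G$ in stages $j=1,2,\ldots$, each of which has two steps.

\emph{Step 1.} If the $j$-th vertex is still uncolored, we color it blue if it has fewer than $k$ blue back-neighbors, and red otherwise. All of $V_j$ is now colored.

\emph{Step 2.} Call an uncolored vertex \emph{ripe} if it has at least $k$ red and at least $k$ blue out-neighbors in $V_j$. For a ripe vertex $u$, let $S(u)$ consist of its $k$ earliest red out-neighbors in $V_j$. Apart from these and its $k$ earliest blue out-neighbors in $V_j$, the vertex $u$ has at most one out-neighbor, which we denote by $u^+$. We color all ripe vertices as follows.
\begin{enumerate}[(1)]
\item If $u^+$ does not exist, then $u$ becomes blue.
\item If $u^+$ was colored before this step, then $u$ gets the opposite color.
\item If $u^+$ is uncolored and not ripe, then $u$ becomes blue if $u^+$ has fewer than $k$ blue out-neighbors in $V_j$, and red otherwise.
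\item The remaining arcs $u\to u^+$ form a digraph on the ripe vertices with out-degrees at most~$1$. Each of its components is either a tree whose root is covered by (1)--(3), or has exactly one cycle. Every odd cycle has an arc with $\chi(S(u))=\chi(S(u^+))$. We choose one such \emph{exceptional} arc on each odd cycle and color both of its ends red. Then we extend the coloring so that the ends of all other arcs $u\to u^+$ differ.
\end{enumerate}

Every red vertex has at least $k$ blue out-neighbors, which proves (a).

For (b) assume by symmetry that $u\to v$. A vertex colored in Step~1 was not ripe in the preceding stage, so it has fewer than $k$ back-neighbors of its own color. Hence $u$ was colored as a ripe vertex, say in stage $j$. Its out-neighbors are thus $S\cup\{v\}$ and $k$ vertices of the other color. As $v\succ\max S'=\max S$, we have $S\subseteq V_j$ and $u^+=v$. It follows that also $S'\subseteq V_j$.

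Rules (1) and (2) clearly did not apply to $u$. Suppose that rule (3) applied. If the common color is blue, then $v$ has $k$ blue out-neighbors in $V_j$, and $u$ was colored red. If it is red, then $v$ has $k$ red out-neighbors in $V_j$. Not being ripe, it has fewer than $k$ blue ones, and $u$ was colored blue. Both cases are contradictory.

So $u\to v$ is an exceptional arc. The common color is then red, and $S(u)=S$. Since $v$ lies on a cycle, $v^+$ is ripe and hence not in $V_j$. Therefore $v$ has exactly $k$ red out-neighbors in $V_j$, and $S(v)=S'$. This gives $\chi(S)=\chi(S')$.
\end{proof}

\subsection{A host graph for Builder}

An \emph{extension} of a finite vertex set $W$ is a finite set $E$ of new vertices, together with some edges inside $E$ and some edges between $E$ and $W$. Charge each edge to $W$ entirely to its end in $E$. The extension is \emph{$D$-legal} if the edges inside $E$ can be split fractionally between their two ends so that every vertex of $E$ has total charge at most $D$.

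We define a countable graph $G_D$ in countably many rounds, starting from the null graph. In each round, for every finite set $W$ of existing vertices and every $D$-legal extension of $W$, we add infinitely many disjoint copies of this extension. Each edge is charged to its ends when it is created, so every finite subgraph $G$ of $G_D$ satisfies $m(G)\le D$. By compactness:
\begin{equation}\label{eq:compact}
\text{if every $2$-coloring of $G_D$ contains a monochromatic $F$, then $m^o(F,2)\le D$.}
\end{equation}

For the next two lemmas let $F$ be $(k+1)$-degenerate, and fix a coloring of $G_D$ without a monochromatic $F$.

\begin{lemma}[Forcing a color]\label{lem:color}
There is a set of at most $k+1$ blue vertices with only finitely many blue common neighbors. Consequently, every $(D-k-1)$-legal extension of a finite red set has infinitely many disjoint red copies. The same holds with the colors exchanged.
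\end{lemma}

\begin{proof}
If there were no such set (the empty set is allowed), then $F$ could be embedded in blue one vertex at a time. We call a set of this kind a \emph{blue blocker}. Joining all vertices of the given extension to a blue blocker yields a $D$-legal extension, and all but finitely many of its copies are red.
\end{proof}

\begin{lemma}[Forcing a choice]\label{lem:choice}
Let $D=d-\eps$ with $0<\eps\le1/300$. One of the two colors, say red, has the following property. Let $E$ be a nonempty extension of a finite red set $W$ such that $E$ is independent and each of its vertices has at most $4k/5$ neighbors in $W$. Let at most two triples of $k$-subsets of $W\cup E$ be given, all of whose members contain $E$. Then there are infinitely many red copies of $E$ in which, for each triple, some two of its three members have a red bundle of size $3k|E|$ between them. All these copies and bundles can be chosen to be disjoint.
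\end{lemma}

\begin{proof}
Call a triple $(T_1,T_2,T_3)$ of blue $k$-sets \emph{stuck} if there is no infinite blue bundle between $T_i$ and $T_j$ for any $i<j$. If no triple is stuck, then blue has the required property: the copies of $E$ exist by Lemma~\ref{lem:color}, and the bundles can be chosen greedily.

Now let $(T_1,T_2,T_3)$ be stuck. Then some finite set meets all blue rungs between $T_i$ and $T_j$ for all $i<j$. Join $E$ to a blue blocker. For each given triple $(S_1,S_2,S_3)$ add $9k|E|$ disjoint new triangles $v_1v_2v_3$, with $v_i$ joined to $S_i\cup T_i$.

Splitting the triangle edges evenly gives each triangle vertex the charge $2k+1$. We move a charge of $\eps$ from each triangle vertex to $E$, spread evenly over its edges to $E$. Each vertex of $E$ is then charged at most $4k/5+(k+1)+54k\eps\le d-\eps$. So the enlarged extension is $D$-legal.

In all but finitely many of its copies, $E$ is red and no triangle has two blue vertices. Each triangle then contains a red rung between two members of its triple, and a third of the triangles use the same two members.
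\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Post's problem}

We use the following form of Post's theorem~\cite{Post}. It is obtained by applying the textbook reduction~\cite[Section~5.2]{Sip} to a fixed universal machine, for which only the first pair of words depends on the input.

\begin{theorem}\label{thm:post}
There are a finite alphabet $\Sigma$, an integer $T\ge1$ and nonempty words $\alpha_t,\beta_t$ over $\Sigma$, $1\le t\le T$, with the following property. From a Turing machine $M$ one can compute words $\alpha_0,\beta_0$ such that $M$ halts on the empty input if and only if
\begin{equation}\label{eq:post}
 \alpha_0\alpha_{t_1}\cdots\alpha_{t_n}=\beta_0\beta_{t_1}\cdots\beta_{t_n}
\end{equation}
for some $n\ge0$ and $t_1,\ldots,t_n\in\{1,\ldots,T\}$.
\end{theorem}

We may assume that $\alpha_0$ and $\beta_0$ begin with a letter $\$\in\Sigma$ that occurs nowhere else in any of the words. We write $\gamma^1_t:=\alpha_t$ and $\gamma^2_t:=\beta_t$, and refer to the upper index as the \emph{track}.

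The following constants are independent of $M$:
\begin{gather*}
 q:=4+|\Sigma|(T+1)(4T+1)\enspace,\qquad p:=200q^2\enspace,\qquad w:=q^2p\enspace,\qquad k:=10w\enspace,\\
 d:=2k+1\enspace,\qquad s:=(2q-3)p/4\enspace,\qquad \eps:=1/(100q^2)\enspace.
\end{gather*}
They satisfy $s+6\le w$, $2\eps k=p/5$, and
\begin{equation}\label{eq:constants}
 2(k+1)<p+2d<p^2/4<wp/2\enspace.
\end{equation}
The \emph{labels} are the letters of $\Sigma$ and the indices $0,\ldots,T$. There are $c\le q$ of them, and we number them by a bijection $\nu$ onto $\{1,\ldots,c\}$.

\subsection{Skeletons}

A \emph{skeleton} is a graph built from a sequence of \emph{layers}. Each layer is an independent set whose vertices all have the same neighbors in earlier layers, called their \emph{parents}. An \emph{ancestor} is a vertex reached by repeatedly passing to a parent.

Every skeleton begins with the \emph{spine}, a path $y_1y_2\cdots y_{3k}$ in which each vertex is a layer of its own. We put $I:=\{y_1,\ldots,y_{3c}\}$. The other layers are of four kinds.
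\begin{itemize}
\item A \emph{stub} has three vertices, and $y_{3k}$ is their only parent.
\item A \emph{bank} has $p$ vertices. Its parents are specified in each case.
\item A \emph{letter cell} has three vertices and a label in $\Sigma$. Its parents outside the spine form an earlier stub or letter cell, called its \emph{predecessor}.
\item An \emph{index cell} has three vertices and a label in $\{0,\ldots,T\}$. Its parents outside the spine form an earlier stub or index cell $Z'$, called its \emph{predecessor}, and a bank $P'$ whose parents include $Z'$. We say that the cell is \emph{built on} $(Z',P')$.
\end{itemize}
On the spine, the parents of a cell with label $a$ are the first $3\nu(a)$ vertices and a final segment. The length of this segment is chosen so that the cell has \emph{exactly $k-1$ parents} in total. The length lies between $12$ and $k$.

A \emph{chain} spelling a word consists of a stub followed by one letter cell for each letter of the word, each having the layer before it as its predecessor. A \emph{starter} is a stub followed by a bank whose parents are the three vertices of this stub.

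A \emph{frame} is a triple $(X,Z,P)$ of a letter cell, an index cell and a bank whose parents include $X\cup Z$. For $\rho\in\{1,2,3,4\}$ the frame defines a $k$-set
\begin{equation}\label{eq:S}
 S_\rho:=P\cup X\cup Z\cup\{y_1,\ldots,y_{k-p-6-3\rho}\}\cup\{y_{3k-3\rho+1},\ldots,y_{3k}\}\enspace.
\end{equation}
This set contains $I$. A vertex of $X\cup Z$ whose cell has label $a$ has exactly $3\nu(a)$ parents in $I$, and exactly $3\rho$ parents in $S_\rho\setminus I$.

For a track $i\in\{1,2\}$, a large bundle between $S_i$ and $S_4$ should be read as saying that the frame is correct on track $i$. The other two pairs from $(S_i,S_3,S_4)$ are the ways of denying this.

\subsection{Patterns}

A \emph{pattern} is a skeleton together with some bundles. All rungs consist of new vertices, and distinct rungs are disjoint. There are three kinds of patterns. In each of them the spine comes first, and the other layers come in the order listed. The last layer is a bank $P$, which belongs to the \emph{last frame} $(X,Z,P)$ with sets $S_\rho$.

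\emph{Start patterns.} There is one for each $i\in\{1,2\}$ and $\rho\in\{i,4\}$. Its layers are
\begin{itemize}
\item a chain spelling $\gamma^i_0$, with last cell $X$;
\item a starter, and an index cell $Z$ with label $0$ built on it;
\item a bank $P$ whose parents are $X\cup Z$ and the last $6w-6$ spine vertices.
\end{itemize}
It has a bundle of size $p(4w-s)$ between $S_\rho$ and $S_3$.

\emph{Step patterns.} There is one for each $i\in\{1,2\}$, $\rho\in\{i,4\}$, $a\in\Sigma$, $t'\in\{0,\ldots,T\}$ and $t\in\{1,\ldots,T\}$. Its layers are
\begin{itemize}
\item a chain spelling $a\gamma^i_t$, with first cell $X'$ and last cell $X$;
\item a starter, and an index cell $Z'$ with label $t'$ built on it;
\item a bank $P'$ whose parents are $X'\cup Z'$ and, if $i=2$, also the last $3w-6$ spine vertices;
\item an index cell $Z$ with label $t$ built on $(Z',P')$;
\item a bank $P$ whose parents are $X\cup Z$ and the last $6w-6$ spine vertices.
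\end{itemize}
We denote the sets of the frame $(X',Z',P')$ by $S'_1,\ldots,S'_4$. The pattern has a bundle between $S'_i$ and $S'_4$, of size $9wp$ if $i=1$ and of size $6wp$ if $i=2$. It also has a bundle of size $p(4w-s)$ between $S_\rho$ and $S_3$.

\emph{End patterns.} There is one for each $a\in\Sigma$ and $t\in\{0,\ldots,T\}$. Its layers are
\begin{itemize}
\item a chain spelling $a$, with only cell $X$;
\item a starter, and an index cell $Z$ with label $t$ built on it;
\item a bank $P$ with parents $X\cup Z$.
\end{itemize}
It has a bundle between $S_1$ and $S_4$ and a bundle between $S_2$ and $S_4$, each of size $p(k-s-6)/2$.

There are exactly $q$ patterns, which we number $1,\ldots,q$. Only the start patterns depend on $M$. In each pattern, every skeleton vertex outside the last bank $P$ is an ancestor of $P$, and
\begin{equation}\label{eq:balance}
 p\cdot(\text{number of parents of }P)+(\text{number of rungs attached to }P)=p(k-s)\enspace.
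\end{equation}
A \emph{level} of a pattern is a layer of its skeleton. If the layer is a bank, the level also includes the rungs attached to that bank.

\subsection{The graph $F$}

Let pattern $j$ have $h_j$ levels. Let $H:=\max_j h_j$, let $n_0$ be the largest number of vertices of a pattern, and put $N:=3dn_0Hq+1$ and $L:=N^H$.

For each $j$ consider a rooted forest with $N^{H-h_j+1}$ roots, which are at depth $1$, in which every node at depth less than $h_j$ has $N$ children and every node at depth $h_j$ is a leaf. At each node of depth $\ell$ place a new copy of the $\ell$-th level of pattern $j$. Join it to the copies on the path from the node to its root, exactly as in the pattern. Call the resulting graph $A_j$. The forest has $L$ leaves, which we number $1,\ldots,L$. The path from leaf $\lambda$ to its root carries a copy of pattern $j$. We call this copy \emph{branch $\lambda$} of $A_j$, and denote its last bank by $P_{j,\lambda}$.

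The graph $A$ is obtained from the disjoint union of $A_1,\ldots,A_q$ by adding all edges between $P_{j,\lambda}$ and $P_{j',\lambda}$, for all $\lambda$ and all $j\ne j'$. We call these edges \emph{ties}. The graph $B$ consists of an independent $k$-set $\Lambda$ and a bundle of size $3k^2$ between $\Lambda$ and $\Lambda$.

Finally, $F$ is the disjoint union of $A$ and $B$, made connected by new vertices of degree two that are not adjacent to any rung.

Deleting the rungs from $F$ leaves a $k$-degenerate graph. To see this, order its vertices by depth, with the connecting vertices last, and note that a vertex in a last bank has at most $6w+(q-1)p\le k$ earlier neighbors. As the ends of rungs have degree $k+1$, the graph $F$ is $(k+1)$-degenerate.

\section{Upper bounds}\label{sec:upper}

We begin with the part of $F$ that Builder can afford directly.

\begin{lemma}[One pattern missing]\label{lem:missing}
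For each $j$, the graph $A-V(A_j)$ is a $(k-\eps)$-legal extension of the empty set.
\end{lemma}

\begin{proof}
Charge each edge between two layers to the later layer. Split the ties and the rungs evenly, and charge all other edges at the end of a rung to that end. Each end of a rung now has charge $k+1/2$. We move $1/2+\eps$ of it to the bank of the rung, spread evenly over the $p$ edges to this bank.

Vertices outside the rungs and banks have charge at most $k-1$. A vertex of a bank that is not a last bank has charge at most $9w+6+2\eps k\le k-\eps$. A vertex of a last bank is incident with $(q-2)p$ ties. By \eqref{eq:balance} its charge is at most
\[
 k-s+2\eps k+\frac{(q-2)p}{2}=k-\frac p4+\frac p5\le k-\eps\enspace.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:halt}
If \eqref{eq:post} has a solution, then $m^o(F,2)\le d-\eps$.
\end{proposition}

\begin{proof}
Suppose that some coloring of $G_{d-\eps}$ has no monochromatic $F$, and let red be the color given by Lemma~\ref{lem:choice}. Applying that lemma with $W=\emptyset$, $|E|=k$ and the triple $(E,E,E)$ gives infinitely many disjoint red copies of $B$. Lemma~\ref{lem:color} supplies the connecting vertices. By \eqref{eq:compact} it therefore suffices to find a red copy of $A$.

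By Lemmas~\ref{lem:color} and~\ref{lem:missing} we can fix a red copy of $A-V(A_j)$ for each $j$. Let $R_{j,\lambda}$ be the set of $(q-1)p$ vertices in this copy that have to be joined to $P_{j,\lambda}$. Our goal is to find, for some $j$, a red copy of $A_j$ that avoids the fixed copies and whose last banks are joined to the sets $R_{j,\lambda}$.

\emph{The run.} Let $t_1,\ldots,t_n$ be a solution of \eqref{eq:post}, and put $t_0:=0$. We define a skeleton $U$. After the spine it has a chain spelling the common word in \eqref{eq:post}. Let $X^i_h$ be the cell of this chain at which the prefix $\gamma^i_{t_0}\cdots\gamma^i_{t_h}$ ends. Then $X^1_n=X^2_n$. Next comes a starter $(Z_{-1},P_{-1})$. Then, for $h=0,\ldots,n$, come an index cell $Z_h$ with label $t_h$ built on $(Z_{h-1},P_{h-1})$, and a bank $P_h$. The parents of $P_h$ are $Z_h\cup X^1_h\cup X^2_h$ and the last $6w$ spine vertices.

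We build red copies of $U$ layer by layer. For every layer other than $P_0,\ldots,P_n$, Lemma~\ref{lem:color} gives infinitely many disjoint red copies over any red copy of the earlier layers.

For the bank $P_h$ we first choose an \emph{option} $(\lambda_1,\ldots,\lambda_q)\in\{1,\ldots,L\}^q$, and we join the bank also to $R_{1,\lambda_1}\cup\cdots\cup R_{q,\lambda_q}$. Each of its vertices then has at most $6w+9+q(q-1)p\le 4k/5$ earlier neighbors. We apply Lemma~\ref{lem:choice} with the triple $(S_i,S_3,S_4)$ of the frame $(X^i_h,Z_h,P_h)$, for $i=1$ and $i=2$. This gives infinitely many disjoint red copies of the bank, each with two red bundles of size $3kp$. These are larger than any bundle in a pattern. The \emph{outcome} of a copy records, for each track, which pair of the triple carries the bundle.

\emph{Making the outcomes consistent.} The partial copies of $U$ obtained in this way form a rooted tree $\mathcal T$ of finite depth. Each of its non-leaf nodes has, for each available option, infinitely many children whose new vertices are pairwise disjoint. (Layers other than $P_0,\ldots,P_n$ have a single option and a single outcome.)

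We prune $\mathcal T$ from the leaves upwards, assigning a \emph{type} to each node. At each node we keep, for each option, infinitely many children of one type. The type of the node consists of its own outcome and the types kept for the various options. This is possible because only finitely many types occur at each depth. In the pruned tree, the outcome of a node depends only on the sequence of options that leads to it.

\emph{Following the solution.} Call an outcome \emph{positive} if on both tracks $i$ the bundle lies between $S_i$ and $S_4$. Suppose that we have fixed options for $P_0,\ldots,P_{h-1}$, all with positive outcomes. This is vacuous for $h=0$. Some patterns can be placed in $U$, preserving the order of the layers, with $P_h$ as their last bank:
\begin{itemize}
\item if $h=0$, the start patterns, with $X=X^i_0$ and $Z=Z_0$;
\item if $h\ge1$, the step patterns with $t'=t_{h-1}$, $t=t_h$ and $a$ the label of $X^i_{h-1}$. Here $(X',Z',P')=(X^i_{h-1},Z_{h-1},P_{h-1})$, $X=X^i_h$ and $Z=Z_h$. The stub of the chain is placed on the predecessor of $X^i_{h-1}$, and the starter on $(Z_{h-2},P_{h-2})$;
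\item if $h=n$, the end pattern with $t=t_n$ and $a$ the label of $X^1_n$. Here $X=X^1_n$ and $Z=Z_n$, the stub of the chain is placed on the predecessor of $X$, and the starter on $(Z_{n-1},P_{n-1})$.
\end{itemize}
An option for $P_h$ \emph{completes} pattern $j$ if this pattern is among those listed and the outcome of the option provides the bundles that the pattern requires at $P_h$. The bundle required at $P'$ in a step pattern is present because the preceding outcome is positive. Note that an option that completes no pattern has a positive outcome, and that for $h=n$ every option completes some pattern.

Suppose that for every $j$ there is an index $\lambda_j$ such that no option with $j$-th entry $\lambda_j$ completes pattern $j$. Then the option $(\lambda_1,\ldots,\lambda_q)$ completes no pattern. So its outcome is positive and $h<n$. We fix this option and pass to $h+1$.

At some step $h\le n$ this must fail. There is then a pattern $j$ such that, for \emph{every} $\lambda$, some option $o_\lambda$ with $j$-th entry $\lambda$ completes it. We embed $A_j$ by descending in $\mathcal T$ along the fixed options. At a layer used by the placement of pattern $j$, we take as many children as the forest of $A_j$ prescribes. At an unused layer we take one child. For the last bank of branch $\lambda$ we take a child with option $o_\lambda$. Each choice is made among infinitely many disjoint children, so it can avoid all vertices used before. Since the outcomes are consistent, every copy of a bank has the required bundles. Moreover, the last bank of branch $\lambda$ is joined to $R_{j,\lambda}$. This gives a red copy of $A$.
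\end{proof}

Just above density $d$, single rungs become free and the instance of Post's problem no longer matters.

\begin{proposition}\label{prop:always}
For every $M$ we have $m^o(F,2)\le d$.
\end{proposition}

\begin{proof}
Let $n\ge2$ be even, and suppose that some coloring of $G_{d+1/n}$ has no monochromatic $F$. As $F$ without its rungs is $k$-degenerate, Lemma~\ref{lem:color} gives a copy of that graph in each color. Hence there are blue $k$-sets $T_0,T_1$ with no infinite blue bundle between them, and likewise red $k$-sets $S,S'$ with no infinite red bundle between them.

Consider the extension by a path $v_1\cdots v_n$, where $v_i$ is joined to $S$ for odd $i$ and to $S'$ for even $i$. Join $v_1$ and $v_n$ to a blue blocker, and join every other $v_i$ to $T_{i\bmod 2}$. Charging a fraction $i/n$ of the edge $v_iv_{i+1}$ to $v_i$ shows that this extension is $(d+1/n)$-legal.

In all but finitely many of its copies, $v_1$ and $v_n$ are red and the path has no blue edge. As $n$ is even, the path then has a red edge, which is a rung between $S$ and $S'$. This contradicts the choice of $S$ and $S'$. The claim follows from \eqref{eq:compact} by letting $n\to\infty$.
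\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we prove the following statement.

\begin{proposition}\label{prop:lower}
If \eqref{eq:post} has no solution, then every finite graph $G$ with $m(G)\le d$ has a coloring with no blue copy of $B$ and no red copy of $A$.
\end{proposition}

Fix such a graph $G$, with an orientation and an ordering as in Section~\ref{sec:painter}.

\subsection{The sign rule}

For a red vertex $v$ let $N^-(v)$ be the set of its red back-neighbors. The \emph{load} of a set $Q$ of red vertices is
\[
 \ell(Q):=\sum_{v\in Q}|N^-(v)|\enspace.
\]
We call $Q$ \emph{$1$-cheap} if $\ell(Q)\le2wp$, and \emph{$2$-cheap} if $3wp\le\ell(Q)\le5wp$.

Consider an injective map $\varphi$ into the red vertices of $G$, defined on a bank of a pattern and all its ancestors. It is \emph{honest} if $\varphi(x')\in N^-(\varphi(x))$ whenever $x'$ is a parent of $x$. An honest map places every vertex later than all its ancestors.

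A red $k$-set is a \emph{$\rho$-set} if it equals $\varphi(S_\rho)$ for a frame $(X,Z,P)$ of a pattern and an honest map $\varphi$ on $P$ and its ancestors.

We define \emph{true} sets by induction on their maximum. A red $k$-set is true if it equals $\varphi(S_i)$, where $\varphi$ is an honest map on the skeleton of a start or step pattern on track $i$, and $S_i$ belongs to the last frame. In the case of a step pattern we require in addition that
\begin{equation}\label{eq:premise}
 \varphi(S'_i)\text{ is true}\qquad\text{or}\qquad\varphi(P')\text{ is $i$-cheap}\enspace.
\end{equation}
Such a map $\varphi$ is called a \emph{witness} for the set.

Put $\chi(S):=1$ if $S$ is true or a $4$-set, and $\chi(S):=0$ otherwise. These conditions involve only the colors of vertices up to $\max S$, so $\chi$ is a sign rule. From now on, $G$ is colored as in Lemma~\ref{lem:painter}.

\subsection{Reading the coloring}

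A cell has $k-1$ parents, while $|N^-(v)|\le k+1$ for every red vertex $v$ by Lemma~\ref{lem:painter}(a). Hence, if $\varphi$ is honest and $x$ lies in a cell, then
\begin{equation}\label{eq:two}
 N^-(\varphi(x))\text{ consists of the images of the parents of $x$ and at most two further vertices.}
\end{equation}
This allows us to recover the structure of a skeleton from its image.

\begin{lemma}[Decoding]\label{lem:decode}
\leavevmode
\begin{enumerate}[(a)]
\item A $\rho$-set $S=\varphi(S_\rho)$ determines $\rho$ and the sets $\varphi(I)$, $\varphi(X)$, $\varphi(Z)$ and $\varphi(P)$.
\item Consider two honest maps with the same image of $I$, and a cell in the domain of each. If the images of the two cells intersect, then the cells have the same label and the images of their predecessors intersect. If they are index cells, then the images of the banks on which they are built have loads differing by less than $wp$.
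\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $S$, the images of the spine vertices come first and in their natural order. They are followed by the six vertices of $\varphi(X\cup Z)$, and then by $\varphi(P)$. So $S$ determines $\varphi(I)$, $\varphi(X\cup Z)$ and $\varphi(P)$. Let $v\in\varphi(X\cup Z)$ come from a cell with label $a$. By \eqref{eq:two} we have
\begin{equation}\label{eq:decode}
 \nu(a)=\Big\lfloor\tfrac13\,|N^-(v)\cap\varphi(I)|\Big\rfloor
 \qquad\text{and}\qquad
 \rho=\Big\lfloor\tfrac13\,|N^-(v)\cap(S\setminus\varphi(I))|\Big\rfloor\enspace.
\end{equation}
This determines $\rho$ and $a$, and the label $a$ tells us whether $v$ lies in $\varphi(X)$ or in $\varphi(Z)$.

(b) Let $v$ lie in both images. The first formula in \eqref{eq:decode} holds for every cell, so the labels agree.

The predecessor of a letter cell is mapped later than the entire spine. By \eqref{eq:two}, its three vertices are therefore among the five latest vertices of $N^-(v)$. Any two $3$-subsets of a $5$-set intersect.

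For an index cell, the spine is mapped before the predecessor, and the predecessor before the bank. Counting from the latest vertex of $N^-(v)$, the image of the bank thus lies within positions $1,\ldots,p+2$, and the image of the predecessor within positions $p+1,\ldots,p+5$. So the images of the two predecessors intersect, and those of the two banks share at least $p-2$ vertices. Their loads differ by at most $2(k+1)<wp$.
\end{proof}

By part (a), every $3$-set has sign $0$, and a $1$-set or $2$-set has sign $1$ only if it is true. Also, if an $i$-set $\varphi(S_i)$ with bank $P$ is true, then each of its witnesses belongs to a pattern on track $i$ and maps the last bank onto $\varphi(P)$. This last bank has $6w$ parents. Therefore
\begin{equation}\label{eq:trueload}
 \text{if $\varphi(S_i)$ is true, then every vertex of $\varphi(P)$ has at least $6w$ red back-neighbors.}
\end{equation}

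\begin{lemma}[Two tracks]\label{lem:tracks}
Let $\varphi$ be an honest map on the skeleton of an end pattern. If $\varphi(S_1)$ and $\varphi(S_2)$ are both true, then \eqref{eq:post} has a solution.
\end{lemma}

\begin{proof}
Take witnesses $\varphi_1$ and $\varphi_2$ for the two sets. By Lemma~\ref{lem:decode}(a) they have the same image of $I$, and the images of their last index cells coincide.

More generally, consider any two witnesses $\varphi_1,\varphi_2$ on tracks $1$ and $2$ that have the same image of $I$ and whose last index cells have intersecting images. By Lemma~\ref{lem:decode}(b) these cells have the same label $t$. If $t=0$, then both patterns are start patterns.

If $t\ge1$, then both are step patterns. The images of their cells $Z'$ intersect, and the loads of $\varphi_1(P')$ and $\varphi_2(P')$ differ by less than $wp$. By \eqref{eq:premise} and \eqref{eq:trueload}, the first load is at most $2wp$ unless $\varphi_1(S'_1)$ is true, in which case it is at least $6wp$. The second load lies between $3wp$ and $5wp$ unless $\varphi_2(S'_2)$ is true, in which case it is at least $6wp$. These three ranges are at distance at least $wp$ from each other. Hence both $\varphi_1(S'_1)$ and $\varphi_2(S'_2)$ are true. By Lemma~\ref{lem:decode}(a), witnesses for these two sets again satisfy the assumptions of the preceding paragraph.

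The maxima of the sets decrease, so repeating this argument leads to a pair of start patterns. We obtain, on each track, a sequence of witnesses. The two sequences have the same length and the same indices $t_n,\ldots,t_1,0$.

Fix a track $i$. By Lemma~\ref{lem:decode}(a), the image of $X'$ under each step witness is the image of $X$ under the next witness. Go backwards through the chain of the first witness, and on reaching $X'$ continue from the cell $X$ of the next witness, and so on. This produces a sequence of $3$-sets that starts with $\varphi(X)$. Each of these sets is an honest image of a letter cell, and the next set is the image of the predecessor of that cell. The labels spell $\gamma^i_0\gamma^i_{t_1}\cdots\gamma^i_{t_n}$ backwards.

The sequences for the two tracks start with the same set, and all maps involved have the same image of $I$. By Lemma~\ref{lem:decode}(b) and induction, corresponding sets intersect and carry the same label as long as both sequences last. In each of the two words the letter $\$$ occurs exactly at the beginning. So the words are equal.
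\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

\emph{There is no blue $B$.} Suppose there is one, and identify it with $B$. At most $kd$ vertices are out-neighbors of a vertex of $\Lambda$, and at most $2d$ vertices are earlier neighbors of $\max\Lambda$. As $kd+2d<3k^2$, some rung avoids all these vertices. Both of its ends have all of $\Lambda$ as back-neighbors, contradicting Lemma~\ref{lem:painter}(b).

Now suppose that $G$ contains a red copy of $A$, which we identify with $A$.

\emph{Finding honest branches.} Call a node of the forest of $A_j$ \emph{spoiled} if its level contains an out-neighbor or an earlier neighbor of some vertex in the levels on the path above it. These levels have at most $n_0$ vertices in total. So at most $3dn_0$ of the $N$ children of any node are spoiled, and no root is. The proportion of branches of $A_j$ that contain a spoiled node is thus at most $3dn_0H/N<1/q$.

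Hence there is an index $\lambda$ such that branch $\lambda$ has no spoiled node in any of $A_1,\ldots,A_q$. We consider only these $q$ branches, and identify each with its pattern. In each of them, whenever two adjacent vertices lie in different levels, the one in the earlier level is a back-neighbor of the other. In particular the skeletons are embedded honestly.

\emph{Paying for rungs.} Consider a bundle attached to a bank $Q$ of one of these branches. Call it \emph{paid} if it lies between two sets of different signs. Both sets have the maximum $\max Q$, and their vertices outside $Q$ are back-neighbors of the appropriate ends of the rungs.

At most $2d$ rungs attached to $Q$ contain a vertex earlier than $\max Q$, since such a vertex is a neighbor of $\max Q$. By Lemma~\ref{lem:painter}(b), every other rung of a paid bundle receives an arc from $Q$. Therefore:
\begin{equation}\label{eq:pay}
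\parbox{0.82\linewidth}{if the paid bundles at $Q$ have $b$ rungs in total, then at least $b-2d$ arcs lead from $Q$ to ends of these rungs that are later than all of $Q$.}
\end{equation}
These arcs are not counted by $\ell(Q)$, and at most $p(k+1)$ arcs lead from $Q$ to red vertices. Using \eqref{eq:constants} we get
\begin{equation}\label{eq:budget}
 \ell(Q)+b\le p(k+1)+2d<\tfrac{21}{2}wp\enspace.
\end{equation}

\emph{All bundles at last banks are paid.} Consider first a step pattern on track $i$. If $S'_i$ is not true, then it has sign $0$, whereas $S'_4$ has sign $1$. So the bundle at $P'$ is paid. For $i=1$, \eqref{eq:budget} gives $\ell(P')\le2wp$. For $i=2$ it gives $\ell(P')\le5wp$, and we also have $\ell(P')\ge3wp$ since $P'$ has $3w$ parents. Thus \eqref{eq:premise} holds in every case, and $S_i$ is true. In a start pattern $S_i$ is true by definition. In both kinds of patterns it follows that $\chi(S_i)=\chi(S_4)=1$ and $\chi(S_3)=0$. So the bundle at the last bank is paid.

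Now consider an end pattern. As \eqref{eq:post} has no solution, Lemma~\ref{lem:tracks} shows that one of $S_1,S_2$ is not true. The bundle between this set and $S_4$ is paid, and its size is $p(k-s-6)/2\ge\frac92wp$. By \eqref{eq:budget} we get $\ell(P)<6wp$. By \eqref{eq:trueload}, neither $S_1$ nor $S_2$ is then true, so both bundles are paid.

\emph{The ties cannot be paid for.} By \eqref{eq:balance} and \eqref{eq:pay}, each of the banks $P_{1,\lambda},\ldots,P_{q,\lambda}$ sends at least $p(k-s)-2d$ arcs to its own parents and rungs. In addition, each of the $\binom q2p^2$ ties between these banks is an arc leaving one of them. The number of arcs from these $qp$ vertices to red vertices is therefore at least
\[
 q\Big(p(k-s)-2d+\frac{(q-1)p^2}{2}\Big)=q\Big(pk+\frac{p^2}{4}-2d\Big)>qp(k+1)\enspace,
\]
where the last step uses \eqref{eq:constants}. This contradicts Lemma~\ref{lem:painter}(a). \qed

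\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $F$ is connected and can be computed from $M$, and the constants $d$ and $\eps$ depend only on $\Sigma$ and $T$. If $M$ halts, then Theorem~\ref{thm:post} and Proposition~\ref{prop:halt} give (i). Suppose that $M$ does not halt. Since $F$ contains both $A$ and $B$, Proposition~\ref{prop:lower} shows that no graph $G$ with $m(G)\le d$ is $(F,2)$-vertex-Ramsey. Together with Proposition~\ref{prop:always} this gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
An algorithm as in (a) or (b) would distinguish the two cases of Theorem~\ref{thm:main}, and so would decide the halting problem. The same is true of a bound as in (c), since $M$ would halt if and only if some graph $G$ whose order is within the bound is $(F,2)$-vertex-Ramsey and has $m(G)<d$.

For (d), note that if $M$ halts, then the proof of Proposition~\ref{prop:halt} yields a finite $(F,2)$-vertex-Ramsey graph $G$ with $m(G)\le d-\eps$, and ZFC verifies this finite fact. So if ZFC is consistent, it proves $m^o(F,2)>d-\eps$ only for machines $M$ that do not halt. It cannot do so for all of them, because the non-halting machines are not recursively enumerable.
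\end{proof}

\end{document}
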